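\documentclass[11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conj}[2]{{}^{#1}{#2}}

\title[Property (T) for $\Gamma_n$, $n\geq 4$]{Property~(T) for Nitsche's extension of $\SAut(F_n)$ in every rank $n\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Nitsche proved that a certain extension $\Gamma_n$ of $\SAut(F_n)$, defined by commutator relations, has property~(T) for all but finitely many $n$. We determine the exact range: for $n\geq 2$ the group $\Gamma_n$ has property~(T) if and only if $n\geq 4$. The extension is far from central, and we use invariant traces to lift property~(T) through it. We also give a short computer-free proof of property~(T) for $\Aut(F_n)$, $n\geq 22$, so that earlier computer-assisted results are needed only for $4\leq n\leq 21$.
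\end{abstract}

\maketitle

\section{Introduction}

A countable group has Kazhdan's property~(T) if each of its unitary representations that has almost invariant vectors also has a nonzero invariant vector. The property passes to quotients, so a property~(T) theorem becomes stronger when relations are removed from the group.

For the automorphism groups of free groups the situation is known in every rank. The groups $\Aut(F_2)$ and $\Aut(F_3)$ do not have property~(T) \cite{M,GL}. The group $\Aut(F_n)$ has it for $n=5$ by Kaluba--Nowak--Ozawa \cite{KNO}, for $n\geq 6$ by Kaluba--Kielak--Nowak \cite{KKN}, and for $n=4$ by Nitsche \cite{N1}. These three proofs are computer-assisted and follow the method of Ozawa \cite{O} and Netzer--Thom \cite{NT}.

In \cite{N2}, Nitsche found a proof without the computer for all sufficiently large $n$. It applies to the group $\Gamma_n$ that keeps only the inverse and commutator relations from Gersten's presentation of $\SAut(F_n)$, see section~\ref{sec:setting}. Sauer and Schesler \cite{SS} have since developed this approach into a general criterion. Both arguments pass to a limit $n\to\infty$ and do not name a rank from which on they work. The computer proofs, in turn, take place in the quotient $\SAut(F_n)$. As far as we know, there was no specific $n\geq 2$ for which $\Gamma_n$ was known to have property~(T). We settle all ranks.

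\begin{theorem}\label{thm:main}
Let $n\geq 2$. The group $\Gamma_n$ has property~(T) if and only if $n\geq 4$.
\end{theorem}

This follows from the results on $\Aut(F_n)$ quoted above and part~(a) of the next theorem, both parts of which we prove without the computer.

\begin{theorem}\label{thm:human}\leavevmode
\begin{itemize}
\item[(a)] If $n\geq 4$ and $\Aut(F_n)$ has property~(T), then so does $\Gamma_n$.
\item[(b)] If $n\geq 22$, then $\Aut(F_n)$ and $\Gamma_n$ have property~(T).
\end{itemize}
\end{theorem}

By analogy with the Steinberg group one might expect $\Gamma_n$ to be a central extension of $\SAut(F_n)$, in which case (a) would be routine. We will see, however, that $\Gamma_n$ maps onto a finite-index subgroup of $(F_n)^{n-1}\rtimes\Aut(F_n)$. The omitted relators behave like transpositions of $n$ marked points on a graph with fundamental group $F_n$. This provides two commuting normal subgroups, each with a property~(T) quotient, and an argument with von Neumann algebras then yields~(a).

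For $\Aut(F_n)$, only the proof of (b) is new. It supplies an explicit rank, which \cite{N2} had left undetermined, and it needs no limit: it compares three inequalities between seven inner products. For $4\leq n\leq 21$ we have no such proof, and in this range Theorem~\ref{thm:main} depends on \cite{KNO,KKN,N1}.

Finally, \cite{N2} ends by asking whether one more relation can be omitted. In Remark~\ref{rem:relations} we note that this relation is redundant, and we show that omitting a similar-looking one destroys property~(T) in every rank.

\section{Preliminaries on almost invariant states}

Property~(T) passes to quotients, to extensions, and in both directions between a group and a finite-index subgroup. Moreover, if $(\xi_k)$ is a sequence of almost invariant unit vectors for a property~(T) group, then the distance from $\xi_k$ to the space of invariant vectors tends to $0$. See \cite[Chapter~1]{BHV} for these facts.

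We also need the standard form of a von Neumann algebra $M$ \cite{H}. This is a faithful normal representation of $M$ on a Hilbert space $L^2(M)$, together with a unitary representation $U$ of $\Aut(M)$ satisfying $U_\alpha mU_\alpha^*=\alpha(m)$, and a unit vector $\xi_\varphi$ for every normal state $\varphi$, such that
\begin{equation}\label{eqn:standard}
\varphi=\langle\,\cdot\,\xi_\varphi,\xi_\varphi\rangle,\qquad
U_\alpha\xi_\varphi=\xi_{\varphi\circ\alpha^{-1}},\qquad
\|\xi_\varphi-\xi_\psi\|^2\leq\|\varphi-\psi\|.
\end{equation}

The next lemma is modelled on \cite[Section~6]{KNO}; see also \cite{MM}. Those papers treat semidirect products, where a vector fixed by the complement provides an invariant state. The standard form allows us to do without a complement.

\begin{lemma}\label{lem:lifting}
Let $H$ be a countable group and $D$ a normal subgroup with a finite symmetric generating set $Q$. Assume that every power of an element of $Q$ is a product of at most two $H$-conjugates of elements of $Q$. If $H/C_H(D)$ and $H/D$ have property~(T), then so does $H$.
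\end{lemma}
\begin{proof}
Let $\pi$ be a unitary representation of $H$ with almost invariant unit vectors $v_k$. Let $M=\pi(D)''$ and let $\varphi_k=\langle\,\cdot\,v_k,v_k\rangle$, a normal state on $M$. Conjugation by $\pi(g)$ defines an action $\alpha$ of $H$ on $M$ that factors through $H/C_H(D)$, and
\[
\|\varphi_k\circ\alpha_g^{-1}-\varphi_k\|\leq 2\|\pi(g)v_k-v_k\|\to 0.
\]
By \eqref{eqn:standard}, the $\xi_{\varphi_k}$ are almost invariant for the representation $U\circ\alpha$ of $H/C_H(D)$. Hence there are invariant vectors $\eta_k$ with $\|\eta_k-\xi_{\varphi_k}\|\to 0$. The normal positive functionals $\tau_k=\langle\,\cdot\,\eta_k,\eta_k\rangle$ are $\alpha$-invariant and satisfy $\|\tau_k-\varphi_k\|\to 0$. They are in particular invariant under conjugation by $\pi(D)$, which generates $M$, so they are traces.

Put $\|m\|_k=\tau_k(m^*m)^{1/2}$. The functions $\ell_k(d)=\|1-\pi(d)\|_k$ on $D$ are subadditive, invariant under $H$-conjugation, and tend to $0$ pointwise. For $q\in Q$ let $e_q\in M$ be the projection onto the $\pi(q)$-invariant vectors. It is a strong limit of averages of powers of $\pi(q)$, so
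\[
\|1-e_q\|_k\leq\sup_j\ell_k(q^j)\leq 2\max_{Q}\ell_k\to 0.
\]
The projection onto the $\pi(D)$-invariant vectors is $e=\bigwedge_q e_q$. A trace satisfies $\tau(p\vee p')\leq\tau(p)+\tau(p')$ for all projections $p,p'$, and therefore $\tau_k(1-e)\leq\sum_q\tau_k(1-e_q)\to 0$. It follows that $\|v_k-ev_k\|^2=\varphi_k(1-e)\to 0$. Thus the representation of $H/D$ on the image of $e$ has almost invariant vectors, and hence a nonzero invariant vector.
\end{proof}

Fix $n\geq 2$ and write $F=F_n$. For $m\geq 1$ let $F$ act on $\Omega_m=\{1,\dots,m\}\times F$ by right multiplication. Let $\cA_m$ be the group of those permutations $\Phi$ of $\Omega_m$ for which there is a (necessarily unique) $\phi\in\Aut(F)$ with
\[
\Phi(\omega u)=\Phi(\omega)\phi(u)\qquad\text{for all }\omega\in\Omega_m,\ u\in F.
\]
We say that $\Phi$ \emph{covers} $\phi$. It is determined by $\phi$ and by the image of one point from each $F$-orbit. The elements that preserve every orbit have the form $(i,u)\mapsto(i,f_i\phi(u))$. They form the subgroup $F^m\rtimes\Aut(F)$ of index $m!$. For $m\leq 2$ the following goes back to \cite[Section~6]{KNO}.

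\begin{lemma}\label{lem:Am}
If $\Aut(F)$ has property~(T), then so does every $\cA_m$.
\end{lemma}
\begin{proof}
We show by induction on $m$ that $H=F^m\rtimes\Aut(F)$ has property~(T). Let $D$ be the last factor $F$, so that $H/C_H(D)\cong\Aut(F)$ and $H/D\cong F^{m-1}\rtimes\Aut(F)$. Let $Q$ consist of a basis of $D$ and its inverses. For $x\in Q$ choose $y\in Q\setminus\{x^{\pm1}\}$. Then $x^j=(x^jy)y^{-1}$, and $x^jy$ is the image of $y$ under an automorphism. So Lemma~\ref{lem:lifting} applies.
\end{proof}

\section{The setting for \texorpdfstring{$\Gamma_n$, $n\geq 4$}{Gamma n, n>=4}}\label{sec:setting}

Let $\cZ=\{z_1,\dots,z_n\}$ be a basis of $F$. A \emph{letter} is an element $a=z_i^{\pm1}$. Its inverse is written $\bar a$ and its \emph{place} is $\tilde a=i$. Unless stated otherwise, $a,b,c,d$ denote letters with distinct places. We write $\conj{g}{h}=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

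The group $\Gamma_n$ of \cite{N2} has generators $E_{ab}$ and relations
\begin{align}
E_{ab}E_{a\bar b}&=\one,\tag{R1}\label{R1}\\
[E_{ab},E_{cd}]&=\one,\tag{R2}\label{R2}\\
[E_{ab},E_{\bar ac}]&=\one,\tag{R3}\label{R3}\\
[E_{ab},E_{bc}]&=E_{ac},\tag{R4}\label{R4}\\
[E_{ab},E_{cb}]=[E_{ab},E_{c\bar b}]&=\one.\tag{R5}\label{R5}
\end{align}
They imply
\begin{equation}\label{eqn:conj}
\conj{E_{ab}}{E_{bc}}=E_{ac}E_{bc},\qquad
\conj{E_{ab}}{E_{ca}}=E_{c\bar b}E_{ca},\qquad
[E_{ab},E_{\bar ab}]=\one,
\end{equation}
the last one (for $n\geq 3$) because $E_{\bar ab}=[E_{\bar ac},E_{cb}]$.

We let $E_{ab}$ act on $F$ from the left by $a\mapsto a\bar b$, fixing the letters at the other places. This corresponds to the right action by $a\mapsto ab$, and it defines a surjection from $\Gamma_n$ onto the index two subgroup $\SAut(F)$ of $\Aut(F)$. In particular, $\Gamma_2$ and $\Gamma_3$ do not have property~(T). From now on let $n\geq 4$. By Gersten's theorem \cite{G}, as stated in \cite[Section~3]{N2}, the kernel of this surjection is normally generated by the elements
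\begin{equation}\label{eqn:gersten}
w_{ab}w_{a\bar b}\quad\text{and}\quad w_{ab}^4,\qquad\text{where }w_{ab}=E_{ab}E_{\bar ba}E_{\bar a\bar b}.
\end{equation}

Let $\Lambda<\Aut(F)$ be the finite group of signed permutations of $\cZ$. It acts on $\Gamma_n$ by $\conj{\lambda}{E_{ab}}=E_{\lambda(a)\lambda(b)}$, and $G=\Gamma_n\rtimes\Lambda$ maps onto $\Aut(F)$. Let $K$ be the kernel. Let $\lambda_{ab}\in\Lambda$ be the cycle $a\mapsto\bar b\mapsto\bar a\mapsto b\mapsto a$ and define
\[
t_{ab}=E_{ab}\lambda_{ab},\qquad s_{ab}=t_{ab}^3=w_{ab}\lambda_{ab}^{-1}.
\]
From $\lambda_{ab}^{-1}=\lambda_{ba}$ we get $t_{ab}^{-1}=\lambda_{ba}E_{a\bar b}=t_{ba}$, and so $s_{ab}^{-1}=s_{ba}$. On $F$ the element $t_{ab}$ acts by $a\mapsto\bar b\mapsto b\bar a\mapsto a$. Hence $s_{ab}\in K$.

\begin{lemma}\label{lem:s}
The element $s_{ab}$ commutes with $E_{ac}E_{bc}$ and with every generator $E_{pq}$ for which $p\notin\{a,b\}$. Furthermore,
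\begin{equation}\label{eqn:s}
\conj{E_{ab}}{s_{\bar ba}}=s_{ab},\qquad
\conj{s_{ab}}{s_{cd}}=s_{cd},\qquad
\conj{s_{ab}}{s_{ac}}=s_{bc},\qquad
\conj{s_{ab}}{s_{bc}}=s_{ca}.
\end{equation}
\end{lemma}
\begin{proof}
Conjugation by $t_{ab}$ fixes $E_{cd}$. By \eqref{R3}, \eqref{R5} and \eqref{eqn:conj}, it also has the cycles
\[
E_{\bar bc}\mapsto E_{\bar ac}\mapsto E_{ac}E_{bc}\mapsto E_{\bar bc},
\qquad
E_{ca}\mapsto E_{c\bar b}\mapsto E_{c\bar a}E_{cb}\mapsto E_{ca}.
\]
So $s_{ab}$ commutes with all these elements, and then also with $E_{\bar ab}=[E_{\bar ac},E_{cb}]$ and $E_{\bar ba}=[E_{\bar bc},E_{ca}]$. This proves the first statement.

The first equation in \eqref{eqn:s} says that $t_{ab}$ commutes with $s_{ab}$. Next, $\lambda_{ab}^{-1}$ fixes $s_{cd}$ and conjugates $s_{ac}$ to $s_{bc}$, while $w_{ab}$ commutes with $s_{cd}$ and $s_{bc}$ by the first statement. This gives the second and third equation. Now put $x=s_{ab}$, $y=s_{bc}$, $z=s_{ca}$. Permuting $a,b,c$ cyclically in the third equation gives $yx^{-1}y^{-1}=z$ and $zy^{-1}z^{-1}=x$. Therefore $xyx^{-1}=xzy=z$.
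\end{proof}

\begin{lemma}\label{lem:kernel}
The elements $s_{ab}$ generate $K$. Their squares generate a finite normal subgroup $T$ of $G$.
\end{lemma}
\begin{proof}
By \eqref{eqn:s}, conjugation by $s_{ab}^2$ inverts $s_{ac}$. Using this with $b$ and $c$ exchanged, we find
\begin{equation}\label{eqn:squares}
s_{bc}^2=s_{ab}s_{ac}^2s_{ab}^{-1}=s_{ab}^2s_{ac}^2.
\end{equation}
Consequently, for $k=1$ and for $k=2$,
\begin{equation}\label{eqn:triangle}
s_{ac}^k\in\langle s_{ab}^k,s_{bc}^k\rangle.
\end{equation}
Let $K_k$ be the subgroup generated by all $s_{ab}^k$. It is normalized by $\Lambda$. Conjugation by $E=E_{ab}$ fixes $s_{pq}$ if $a\notin\{p,q\}$, and it sends $s_{a\bar b}$ to $s_{ba}$. Applying \eqref{eqn:triangle} to the triple $(a,\bar b,c)$ gives $\conj{E}{s_{ac}^k}\in K_k$, and applying it to $(a,c,b)$ then gives $\conj{E}{s_{ab}^k}\in K_k$. So $K_1$ and $T=K_2$ are normal in $G$.

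In $G/K_1$ we have $w_{ab}=\lambda_{ab}$, so the elements \eqref{eqn:gersten} vanish. Hence the image of $\Gamma_n$ in $G/K_1$ maps isomorphically onto $\SAut(F)$. This image contains the $\lambda_{ab}$, which generate the index two subgroup of $\Lambda$ of determinant one. So it has index at most two, and $K_1=K$.

To see that $T$ is finite, we check that $s_{ab}^2$ conjugates every $s_{pq}$ to $s_{pq}^{\pm1}$. If the two elements have no place in common, they commute. If they have exactly one, then up to inverses and renaming the pair is $(s_{ab},s_{ac})$ or $(s_{ab},s_{\bar ac})$. The first pair was treated above, and $E_{ca}$ conjugates the second to $(s_{ab},s_{ca})$. If they have both places in common, we write $s_{ab}^2=s_{ca}^2s_{cb}^2$ by \eqref{eqn:squares} and use the previous case.

Thus $T$ is a product of finitely many cyclic normal subgroups $\langle s_{ab}^2\rangle$. The elements $u=s_{ab}^2$ and $v=s_{ac}^2$ invert each other, so $u^2=[u,v]=v^{-2}$. Then $v$ both fixes and inverts $u^2$, which shows $u^4=\one$.
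\end{proof}

The marked points from the introduction are the $F$-orbits in $\Omega_n$. Put $\omega_{z_i}=(i,1)$ and $\omega_{\bar z_i}=(i,\bar z_i)$, so that $\omega_{\bar a}=\omega_a\bar a$ for every letter $a$.

\begin{lemma}\label{lem:rho}
The map $G\to\Aut(F)$ lifts to a homomorphism $\rho\colon G\to\cA_n$ such that $\rho(\lambda)$ sends each $\omega_p$ to $\omega_{\lambda(p)}$, and $\rho(E_{ab})$ sends $\omega_a$ to $\omega_a\bar b$ and fixes $\omega_p$ for all letters $p\neq a$. The element $\rho(s_{ab})$ exchanges $\omega_a$ and $\omega_b$ and fixes the other $n-2$ orbits pointwise. In particular, $\rho(T)$ is trivial.
\end{lemma}
\begin{proof}
The prescriptions are compatible with $\omega_{\bar p}=\omega_p\bar p$ and with the action of $\Lambda$ on the generators. In each relation other than \eqref{R3}, no two first indices are inverse to each other. The generators involved thus have a common fixed point in every orbit, and the relation holds in $\cA_n$ because it holds in $\Aut(F)$. For \eqref{R3}, both $E_{ab}E_{\bar ac}$ and $E_{\bar ac}E_{ab}$ send $\omega_a$ to $\omega_a\bar b$ and fix $\omega_p$ for $\tilde p\neq\tilde a$. Finally, $t_{ab}$ acts by
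\[
\omega_a\mapsto\omega_{\bar b}\mapsto\omega_{\bar a}\mapsto\omega_b
\mapsto\omega_a\bar b\mapsto\omega_{\bar b}b\bar a\mapsto\omega_{\bar a}a=\omega_a.\qedhere
\]
\end{proof}

\section{Proof of the main result}

In this section we calculate in $\bar G=G/T$, keeping the names of the elements, and we put $\bar K=K/T$. Now $s_{ab}=s_{ba}$ is an involution. By \eqref{eqn:s}, the elements $s_{ij}=s_{z_iz_j}$ satisfy the defining relations of the transpositions $(i\,j)$ in $\Sym(n)$, and by Lemma~\ref{lem:rho} they permute the orbits in $\Omega_n$ accordingly. So they generate a subgroup $W<\bar K$ that we identify with $\Sym(n)$. Unlike the permutations in $\Lambda$, it acts trivially on $F$. Let $W_i$ be the stabilizer of $i$ in $W$.

Let $a\in\cZ$ and let $x$ be a letter at another place. By Lemma~\ref{lem:s}, $E_{ax}$ commutes with $W_{\tilde a}$. We may therefore define, for $1\leq i\leq n$,
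\[
E^i_{ax}=\conj{\sigma}{E_{ax}},\qquad\text{where $\sigma\in W$ is any element with }\sigma(\tilde a)=i.
\]
Conjugation by $W$ permutes the superscripts and leaves the subscripts alone. Since $W$ is $2$-transitive, a relation between generators $E_{a\,\cdot}$ and $E_{b\,\cdot}$, for distinct $a,b\in\cZ$, implies the same relation between $E^i_{a\,\cdot}$ and $E^j_{b\,\cdot}$ for all $i\neq j$. We use this repeatedly.

\begin{lemma}\label{lem:push}
The elements $E^1_{ax},\dots,E^n_{ax}$ commute, and
\[
P_{ij}(x)=E^i_{ax}(E^j_{ax})^{-1}
\]
does not depend on $a$. The elements $P_{ij}(x)$ with $x\in\cZ$ generate a subgroup $L$ with $\bar K=L\rtimes W$. For $i\neq j$ the element $\rho(P_{ij}(x))$ acts by $(i,u)\mapsto(i,\bar xu)$ and $(j,u)\mapsto(j,xu)$ and fixes the other orbits pointwise.
\end{lemma}
\begin{proof}
Let $a,b\in\cZ$ be distinct and not at the place of $x$. Since $s_{ab}\in W$ commutes with $E_{ax}E_{bx}$, we have $E^i_{ax}E^j_{bx}=E^j_{ax}E^i_{bx}$ for $(i,j)=(\tilde a,\tilde b)$, and then for all $i\neq j$. Equivalently,
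\[
(E^j_{ax})^{-1}E^i_{ax}=E^i_{bx}(E^j_{bx})^{-1}.
\]
This holds for all distinct $a,b$ in a set of size $n-1\geq 3$. So both sides are independent of $a$ and $b$, and the equation also holds for $a=b$. This proves the first statement. It follows that
\begin{equation}\label{eqn:push}
P_{ij}(x)P_{jk}(x)=P_{ik}(x),\qquad
P_{ij}(\bar x)=P_{ji}(x),\qquad
\conj{\sigma}{P_{ij}(x)}=P_{\sigma(i)\sigma(j)}(x)
\end{equation}
for $\sigma\in W$, and that the $P_{ij}(x)$ with a fixed $x$ commute.

For $i\neq\tilde x$ and $j\neq i$ we have $P_{ij}(x)=[E_{z_ix},s_{ij}]\in\bar K$. From this and Lemma~\ref{lem:rho} one reads off the action on $\Omega_n$, and the case $i=\tilde x$ follows by conjugation with $W$. In particular, $L$ preserves every orbit, so $LW=L\rtimes W$. By \eqref{eqn:s},
\[
s_{z_i\bar z_j}=\conj{E_{z_i\bar z_j}}{s_{ij}}=P_{ij}(\bar z_j)s_{ij}\in LW,
\]
and \eqref{eqn:triangle} for a triple $(\bar z_i,z_k,\bar z_j)$ gives $s_{\bar z_i\bar z_j}\in LW$. So $LW=\bar K$ by Lemma~\ref{lem:kernel}.
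\end{proof}

Relations of the form \eqref{eqn:push}, together with part~(a) below, appear in the work of Rowen, Teicher and Vishne on Coxeter covers of symmetric groups \cite{RTV}. We also need part~(b), which we derive from the relations of $\Gamma_n$ in a way that includes the case $n=4$.

\begin{lemma}\label{lem:commute}
Let $x,y,z\in\cZ$.
\begin{itemize}
\item[(a)] If $i,j,k,l$ are distinct, then $P_{ij}(x)$ commutes with $P_{kl}(y)$.
\item[(b)] If $i,p,q$ are distinct, then $[P_{ip}(x),P_{iq}(y)]$ commutes with $W_i$ and with $P_{jk}(z)$ for all $j,k\neq i$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $x\neq y$. Choose $a,b\in\cZ$ such that $a,b,x,y$ are distinct and $z\in\{a,x,y\}$. Put $X^i=E^i_{ax}$ and $Y^i=E^i_{by}$. By \eqref{R2} and Lemma~\ref{lem:push}, any two of these elements with different superscripts commute. This proves (a) and shows that the commutator in (b) equals $[X^i,Y^i]$. The latter commutes with $W_i$ and with $X^j,Y^j$ for $j\neq i$, which settles (b) for $z\in\{x,y\}$.

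It remains to treat $u=P_{jk}(a)$ with $i,j,k$ distinct. Let $l$ be a fourth index and let $u'=(X^i)^{-1}uX^i$. We use two expressions for $u$.

First, $u=E^j_{xa}(E^k_{xa})^{-1}$. Since $E_{by}$ commutes with $E_{xa}$, both $Y^i$ and $Y^l$ commute with $u$. As $Y^l$ also commutes with $X^i$, it commutes with $u'$.

Second, $u=E^j_{ya}(E^k_{ya})^{-1}$. By \eqref{eqn:conj} we have $E_{ax}^{-1}E_{ya}E_{ax}=E_{yx}E_{ya}$, so
\[
u'=E^j_{yx}E^j_{ya}\,(E^k_{yx}E^k_{ya})^{-1}.
\]
Only the superscripts $j$ and $k$ occur, so $s_{il}$ commutes with $u'$.

Hence $Y^i=\conj{s_{il}}{Y^l}$ commutes with $u'$, which means that $X^iY^i(X^i)^{-1}$ commutes with $u$. Since $Y^i$ commutes with $u$ too, so does $[X^i,Y^i]$.
\end{proof}

Let $H<\bar G$ be the subgroup of index $n$ that preserves the last orbit in $\Omega_n$. It maps onto $\Aut(F)$ with kernel $L\rtimes W_n$. Restricting $\rho$ to the last orbit and to its complement gives homomorphisms
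\[
\rho_1\colon H\to\cA_1,\qquad\rho_2\colon H\to\cA_{n-1},
\]
whose kernels lie in $L\rtimes W_n$.

\begin{lemma}\label{lem:structure}
Both $\rho_1$ and $\rho_2$ are surjective. The kernel of $\rho_1$ is generated by finitely many involutions and commutes with the kernel of $\rho_2$.
\end{lemma}
\begin{proof}
Let $D$ be generated by the elements $s_{ij}$ and $P_{ij}(y)$ with distinct $i,j<n$ and $y\in\cZ$. It lies in $\ker\rho_1$, and it is also generated by the involutions $s_{ij}$ and $P_{ij}(y)s_{ij}$. By \eqref{eqn:push}, the group $LW_n$ is generated by $D$ and the $n$ elements $P_{1n}(x)$, $x\in\cZ$.

These elements normalize $D$. Indeed, let $g\in\{s_{ij},P_{ij}(y)\}$ be a generator of $D$ and choose $l\notin\{i,j,n\}$. Then $g$ commutes with $P_{ln}(x)$ by \eqref{eqn:push} and Lemma~\ref{lem:commute}(a). So $P_{1n}(x)^{\pm1}$ conjugates $g$ in the same way as $P_{1l}(x)^{\pm1}\in D$.

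The quotient $LW_n/D$ is thus generated by the $P_{1n}(x)$, which $\rho_1$ sends to a free basis of $F=\ker(\cA_1\to\Aut(F))$. Hence $\rho_1$ induces an isomorphism $LW_n/D\to F$. So $\rho_1$ is surjective with kernel $D$.

Let $N$ be the normal closure in $L$ of the commutators $[P_{ni}(x),P_{nj}(y)]$ with distinct $i,j<n$ and $x,y\in\cZ$. These commutators centralize $D$ by Lemma~\ref{lem:commute}(b), and $D$ is normal, so $N$ centralizes $D$. By Lemma~\ref{lem:push}, $N\subset\ker\rho_2$. Sending the basis element $x$ of the $i$-th factor to $P_{ni}(x)$ defines a surjection $F^{n-1}\to L/N$. Its composition with $\rho_2$ is the inclusion of $F^{n-1}$ into $\cA_{n-1}$, so $\rho_2$ maps $L/N$ isomorphically onto $F^{n-1}$. Since $W_n$ acts on the first $n-1$ orbits faithfully as $\Sym(n-1)$, it follows that $\rho_2$ is surjective with kernel $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:human}(a) and Theorem~\ref{thm:main}]
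Assume that $\Aut(F_n)$ has property~(T), and let $D=\ker\rho_1$. By Lemma~\ref{lem:structure}, $H/D\cong\cA_1$, and $H/C_H(D)$ is a quotient of $\cA_{n-1}$. Both have property~(T) by Lemma~\ref{lem:Am}. Since $D$ is generated by finitely many involutions, Lemma~\ref{lem:lifting} shows that $H$ has property~(T). The same then holds for the finite-index overgroup $\bar G$, for its extension $G$ by the finite group $T$, and for the finite-index subgroup $\Gamma_n<G$.

By \cite{N1,KNO,KKN} the assumption holds for every $n\geq 4$. The cases $n=2,3$ were excluded in section~\ref{sec:setting}.
\end{proof}

\section{A human proof for \texorpdfstring{$n\geq 22$}{n>=22}}

To prove Theorem~\ref{thm:human}(b) it now suffices to treat $\Aut(F)$. Here $t_{ab}$ has order three, so $t_{ba}=t_{ab}^2$ and
\begin{equation}\label{eqn:order-three}
E_{ba}\Lambda=E_{ab}E_{\bar ba}\Lambda.
\end{equation}
This relation is not available in $\Gamma_n$, and it is what makes the following argument short.

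Assume that $\Aut(F)$ does not have property~(T). Let $\mu$ be the distribution of $\lambda E\lambda'$, where $\lambda,\lambda'\in\Lambda$ and the generator $E=E_{ab}$ are independent and uniformly distributed. This measure is symmetric and its support generates. By Shalom's theorem \cite[Section~3.2]{BHV}, some orthogonal representation has a $1$-cocycle outside the closure of the coboundaries. So there is a nonzero cocycle $\beta$ that is orthogonal to all coboundaries in the $\ell^2(\mu)$-norm, which means $\sum_g\mu(g)\beta(g)=0$. In the associated affine action the origin is then the $\mu$-barycenter of its own orbit. As $\mu$ is left $\Lambda$-invariant, this barycenter is fixed by $\Lambda$, so $\beta$ vanishes on $\Lambda$. This simplification is due to Nitsche \cite{N1}.

We suppress the representation from the notation and put $v_{ab}=\beta(E_{ab})$. Then $\beta(g\lambda)=\beta(g)$ and $\lambda v_{ab}=v_{\lambda(a)\lambda(b)}$ for $\lambda\in\Lambda$. After scaling, the $v_{ab}$ are unit vectors whose sum is zero. Recall also that $\|\beta(g)-\beta(g')\|=\|\beta(g^{-1}g')\|$. By \eqref{eqn:order-three} this gives $\|v_{ab}-v_{ba}\|=1$, that is, $\langle v_{ab},v_{ba}\rangle=\frac12$. By symmetry, the numbers
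\begin{align*}
q&=\langle v_{ac},v_{bc}\rangle,& r&=\langle v_{ab},v_{ac}\rangle,& h&=\langle v_{ab},v_{bc}\rangle,&\delta&=\langle v_{ab},v_{cd}\rangle,\\
q'&=\langle v_{ac},v_{b\bar c}\rangle,& r'&=\langle v_{ab},v_{\bar ac}\rangle,& h'&=\langle v_{ab},v_{\bar bc}\rangle
\end{align*}
do not depend on the letters. Put $A=q+q'+r+r'+2h+2h'$ and $m=n-3$.

If $X$ and $Y$ commute, then $(X-1)\beta(Y)=(Y-1)\beta(X)$. Together with $\beta(X)+\beta(X^{-1})=(1-X^{-1})\beta(X)$ this yields
\[
\|(X-1)\beta(Y)\|^2=\langle\beta(X)+\beta(X^{-1}),\,\beta(Y)+\beta(Y^{-1})\rangle,
\]
compare \cite[Lemma~3.6]{KKN}. In particular, $\delta$ and $r'$ are nonnegative, with
\begin{equation}\label{eqn:twist}
\|(E_{cd}-1)v_{ab}\|^2=4\delta,\qquad\|(E_{\bar ac}-1)v_{ab}\|^2=4r'.
\end{equation}

The first inequality sharpens the counting argument of \cite[Lemma~2]{N2}.

\begin{lemma}\label{lem:harmonic}
We have $A\leq-4m\delta$.
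\end{lemma}
\begin{proof}
Let $U_{ij}$ be the sum of the eight vectors $v_{ab}$ with $\{\tilde a,\tilde b\}=\{i,j\}$, and let $U_i=\sum_{j\neq i}U_{ij}$. Then $\langle U_{12},U_{13}\rangle=8A$ and $\langle U_{12},U_{34}\rangle=64\delta$. Since $\sum_iU_i=0$, we have $(n-1)\langle U_1,U_2\rangle=-\|U_1\|^2$. Hence
\begin{align*}
0&=\big\langle U_{12},{\textstyle\sum_{i<j}}U_{ij}\big\rangle=\|U_{12}\|^2+16(n-2)A+32(n-2)m\delta,\\
0&\geq\langle U_1,U_2\rangle=\|U_{12}\|^2+24(n-2)A+64(n-2)m\delta.
\end{align*}
Subtract the first line from the second.
\end{proof}

The other two inequalities bound the number
\[
\kappa=\langle v_{ab},(E_{ac}-1)v_{bc}\rangle
\]
from below and from above. It measures how far the quadrilateral $\one$, $E_{ac}$, $E_{ac}E_{bc}$, $E_{bc}$ from \cite[Figure~1]{N2} is twisted in the direction of $E_{ab}$.

\begin{lemma}\label{lem:lower}
We have $\kappa\geq\frac{1-r}{7}+\frac1{12}+\frac5{12}(r'-A)$.
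\end{lemma}
\begin{proof}
Let $V_c=\beta(E_{ac}E_{bc})$ and $V_b=\beta(E_{ab}E_{cb})$. Then $\|V_c\|^2=\|v_{bc}-v_{a\bar c}\|^2=2-2q'$ and $\|V_c-v_{ac}\|=1$. From $E_{ab}^{-1}E_{ac}E_{bc}=E_{bc}E_{a\bar b}$ and from \eqref{eqn:order-three} we get
\begin{align*}
\|V_c-v_{ab}\|^2&=\|v_{a\bar b}-v_{b\bar c}\|^2=2-2h',\\
\|V_c-v_{ca}\|^2&=\|v_{bc}-v_{\bar ca}\|^2=2-2h'.
\end{align*}
By the symmetry between $a$ and $b$, the inner product of $V_c$ with $v_{ac}$ and $v_{bc}$ is therefore $1-q'$, and with each of $v_{ab},v_{ba},v_{ca},v_{cb}$ it is $\frac12-q'+h'$. In particular,
\[
\kappa=\langle v_{ab},V_c-v_{ac}-v_{bc}\rangle=\tfrac12-q'+h'-r-h.
\]
Moreover, $E_{ab}E_{cb}\Lambda=E_{ab}E_{bc}E_{\bar cb}\Lambda=E_{ac}E_{bc}\cdot E_{ab}E_{\bar cb}\Lambda$, so $V=V_c-V_b$ satisfies $\|V\|^2=2-2q'$. Now define
\begin{align*}
u&=(v_{ac}+v_{ca})-(v_{ab}+v_{ba}),\\
w&=(v_{ac}-v_{ca})-(v_{ab}-v_{ba})+2(v_{bc}-v_{cb}),\\
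y&=(v_{ab}-v_{ba})+(v_{bc}-v_{cb})+(v_{ca}-v_{ac}).
\end{align*}
Expanding gives
\begin{align*}
\|u\|^2&=6-2q-2r-4h,&\langle V,u\rangle&=1-2h',\\
\|w\|^2&=6+6q+6r-12h,&\langle V,w\rangle&=3-6h',\\
\|y\|^2&=3-6q-6r+12h,&\langle u,w\rangle&=6q-6r.
\end{align*}
The claim follows from
\begin{align*}
0&\leq\|7V-2u-3w\|^2+8\|y\|^2\\
&=46+70q-98q'-74r-28h+308h'\\
&=168\kappa+70(A-r')-24(1-r)-14.\qedhere
\end{align*}
\end{proof}

For the upper bound we average over the letter $a$, using that generators with different first indices tend to commute.

\begin{lemma}\label{lem:upper}
If $m\geq 2$, then
\[
\kappa\leq\frac{1-r}{7}+\frac1{32}+\frac{7(m+1)}{8m^2}(1+4r')+31\delta.
\]
\end{lemma}
\begin{proof}
Let $\kappa'=\langle v_{ab},(E_{ac}-1)v_{bd}\rangle$. The vector $(E_{ac}-1)v_{bd}=(E_{bd}-1)v_{ac}$ is fixed by the symmetry that exchanges $a$ with $b$ and $c$ with $d$. Since $\|v_{ab}+v_{ba}\|^2=3$, equation \eqref{eqn:twist} gives
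\[
\kappa'=\tfrac12\langle v_{ab}+v_{ba},(E_{ac}-1)v_{bd}\rangle\leq\sqrt{3\delta}\leq\tfrac1{32}+24\delta.
\]

Fix $b,c,d$, and let $a$ and $e$ range over the $2m$ letters at the other places. Consider the operators $R_a=E_{ac}-E_{ad}$ and the vector $\xi=\frac1{2m}\sum_aR_a^*v_{ab}$. Writing $R_a=(E_{ac}-1)-(E_{ad}-1)$, we see that
\begin{equation}\label{eqn:pairing}
2\kappa-2\kappa'=\langle\xi,v_{bc}-v_{bd}\rangle\leq\tfrac74\|\xi\|^2+\tfrac17(2-2r).
\end{equation}
For $e\neq a$, including $e=\bar a$, the operator $R_e$ commutes with $R_a^*$. Thus
\[
\langle R_a^*v_{ab},R_e^*v_{eb}\rangle=\langle R_ev_{ab},R_av_{eb}\rangle\leq\|R_ev_{ab}\|^2.
\]

If $k\geq 2$ vectors of squared norm $\nu$ have equal mutual distances, then the squared distance is at most $2\nu k/(k-1)$, as one sees by expanding the squared norm of their sum. We apply this to the three families $E_{ax}v_{ab}$, $(E_{\bar ax}-1)v_{ab}$ and $(E_{ex}-1)v_{ab}$ with $\tilde e\neq\tilde a$. In each of them $x$ runs through one letter from every place that does not otherwise occur in the expression. The families have $m+1$, $m+1$ and $m$ members, and are equidistant by symmetry. With \eqref{eqn:twist} we obtain
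\[
\|R_a^*v_{ab}\|^2\leq\frac{2(m+1)}m,\qquad
\|R_{\bar a}v_{ab}\|^2\leq\frac{8(m+1)}m\,r',\qquad
\|R_ev_{ab}\|^2\leq\frac{8m}{m-1}\,\delta.
\]
For each $a$ there are $2m-2$ letters $e$ of the last kind, so
\[
\|\xi\|^2\leq\frac{m+1}{m^2}(1+4r')+8\delta.
\]
Insert this and the bound for $\kappa'$ into \eqref{eqn:pairing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:human}(b)]
For $n\geq 22$ we have $m\geq 19$ and $7(m+1)/(8m^2)<\frac1{20}$. Lemmas~\ref{lem:harmonic}, \ref{lem:lower} and~\ref{lem:upper} give
\[
\frac1{12}+\frac5{12}r'+\frac{95}3\delta
\leq\kappa-\frac{1-r}7
\leq\frac{13}{160}+\frac15r'+31\delta.
\]
This is impossible, because $r',\delta\geq 0$ and $\frac{13}{160}<\frac1{12}$. So $\Aut(F_n)$ has property~(T), and by part~(a) so does $\Gamma_n$.
\end{proof}

\begin{remark}\label{rem:relations}
The question at the end of \cite{N2} is whether the relation $[E_{ab},E_{cb}]=\one$ can be omitted. In fact, all of \eqref{R5} follows from \eqref{R1} and \eqref{R4}; compare \cite[Section~2]{SS}. Conjugation by $E_{ab}$ sends $E_{bc}$ to $E_{ac}E_{bc}$ and $E_{bc}^{-1}$ to $E_{ac}^{-1}E_{bc}^{-1}$, so $E_{ac}$ and $E_{bc}$ commute. By Theorem~\ref{thm:main}, the relations \eqref{R1}--\eqref{R4} therefore define a property~(T) group for every $n\geq 4$.

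In contrast, omitting \eqref{R3} destroys property~(T) for every $n\geq 4$. Let $\Aut(F)$ act linearly on the real functions on $(\Z/3\Z)^n$. For $u\in F$ with image $[u]$ let $f_u=1_{[u]}-1_{-[u]}$. Let the generator $E_{ab}$ act by the affine isometry $\xi\mapsto E_{ab}(\xi-f_a)+f_a$. In each relation other than \eqref{R3}, the generators have the common fixed point $\sum_pf_p$, where $p$ runs over the distinct first indices that occur. So these relations hold. But $E_{ab}E_{\bar ac}$ and $E_{\bar ac}E_{ab}$ send the origin to
\[
f_a-2f_{a\bar b}+f_{ca\bar b}\qquad\text{and}\qquad-f_a+2f_{ca}-f_{ca\bar b},
\]
and these functions differ at $[a]$. Hence $[E_{ab},E_{\bar ac}]$ acts as a nontrivial translation, and the action has no fixed point.
\end{remark}

\begin{question}
Is there a computer-free proof of property~(T) for $\Aut(F_n)$ when $4\leq n\leq 21$? By Theorem~\ref{thm:human}(a), it would make all of Theorem~\ref{thm:main} independent of the computer.
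\end{question}

\end{document}
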